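\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ein}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\mathscr H}
\newcommand{\Eell}{\mathrm E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}

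\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\centering\large\bfseries Closed extremals of conformal arclength\\[3pt]
in Einstein universes of arbitrary dimension and signature\par}
\vspace{1.2em}

\begin{quote}
\small\noindent\textbf{Abstract.}
We classify the closed extremals of conformal arclength among nondegenerate spacelike and timelike curves of the Einstein universe $\Ein^{p,q}$, in every dimension and signature. The canonical lift of a closed extremal is shown to be an orthogonal sum of three eigenfunctions of a Lam\'e operator. When the conformal invariants are nonconstant, their quasi-momenta define a period map with values in $\R^3$. We prove that this map is a real-analytic diffeomorphism onto an explicit set on each of five strata, and that the rational points of the image, off one plane, parametrize the closed extremals. Two planar strata give the known classifications in the three-sphere and for spacelike curves in $\Ein^{1,2}$. The other three give the closed timelike extremals of $\Ein^{1,2}$ and the linearly full closed extremals of $\Ein^{1,3}$, which can be timelike, or spacelike of either helicity. The closed extremals with constant invariants are also determined.
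\end{quote}

\section*{Introduction}

A generic curve in a conformally flat space carries an invariant arclength element, which depends on its third-order jet. Its integral is the simplest conformally invariant functional on curves. The extremals of this functional can be written in terms of elliptic functions and integrals. Deciding which of them are closed is a global problem: one has to find the parameters for which the monodromy can have finite order, and then understand how its rotation angles depend on those parameters.

In M\"obius geometry the extremals were integrated by Musso~\cite{Mu94} in dimension three and by Magliaro, Mari and Rigoli~\cite{MMR} in any dimension. Musso and Nicolodi~\cite{MN} parametrized the closed ones with nonconstant invariants by the rational points of a planar domain. For timelike curves in the Einstein universe $\Ein^{1,2}$, Dzhalilov, Musso and Nicolodi~\cite{DMN} introduced a period map and obtained countably many closed extremals. Timelike extremals in higher-dimensional Lorentzian Einstein universes were reduced to dimension four and integrated in~\cite{EM,EMN}. Most recently, Musso~\cite{Mu26} classified the closed spacelike extremals of $\Ein^{1,2}$. They all have negative helicity, and those with nonconstant invariants correspond to the rational points of
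\[
\{(x,y):0<x<y,\ x+y>1,\ x^2+y^2<1\}.
\]
To our knowledge, \cite{MN} and~\cite{Mu26} are the only complete classifications available.

The purpose of this paper is to remove the restrictions on the dimension, the signature and the causal character. Since a timelike curve of $\Ein^{p,q}$ is a spacelike curve of $\Ein^{q,p}$, it is enough to treat spacelike curves for all $(p,q)$. To a closed extremal with nonconstant invariants we attach a rational point $\xi=(\xi_1,\xi_2,\xi_3)$, with $0\le\xi_3<\xi_2<\min(1,\xi_1)$, which determines its conformal class. The points that occur are exactly the rational points of the following five sets that satisfy $\xi_1\ne\xi_2+\xi_3$ (Theorem~\ref{thm:classification}).
\begin{center}
\begin{tabular}{clll}
 & conditions on $\xi$ & the curve is linearly full and & \\[2pt]\hline\\[-9pt]
$\D_1$ & $\xi_1>1$, \ $\xi_3>0$, \ $|\xi|^2<2$ & spacelike in $\Ein^{1,3}$ & \\
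$\D_2$ & $\xi_1>1$, \ $\xi_3=0$, \ $|\xi|^2<2$ & spacelike in $S^3$ & \cite{MN}\\
$\D_3$ & $\xi_1=1$, \ $\xi_2+\xi_3>1$, \ $|\xi|^2<2$ & spacelike in $\Ein^{1,2}$ & \cite{Mu26}\\
$\D_4$ & $\xi_1=1$, \ $|\xi|^2>2$ & timelike in $\Ein^{1,2}$ & \\
$\D_5$ & $\xi_1<1$, \ $|\xi|^2>2$ & timelike in $\Ein^{1,3}$ &
\end{tabular}
\end{center}
Thus the domains of~\cite{MN} and~\cite{Mu26} lie on two faces of a single convex solid $\D_1$. The helicity is the sign of $\xi_1-\xi_2-\xi_3$, so both helicities occur in $\Ein^{1,3}$, in contrast with $\Ein^{1,2}$. The set $\D_4$ completes the existence result of~\cite{DMN} to a classification. The set $\D_5$ contradicts a nonexistence statement in the preprint~\cite{EM}; see Remark~\ref{rem:EM}.

The closed extremals with constant invariants are listed in Theorem~\ref{thm:constant}. They include two families, indexed by the primitive Pythagorean triples, which span degenerate subspaces and exist only when $p,q\ge2$.

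We do not use the contact formalism of~\cite{MN,Mu26}. We show instead that the canonical lift of an extremal is annihilated by a cubic polynomial in a second-order operator. This operator is symmetric on periodic functions, which excludes complex and multiple roots at once and in every signature. The lift of a closed extremal is then a sum of three solutions of Lam\'e's equation. These solutions are classical~\cite{WW}, and they appear in the integration formulas of~\cite{Mu94,MN,Mu26}. For other uses of Lam\'e's equation in closing problems for curves, see~\cite{Heller,MP}.

To invert the period map (Theorem~\ref{thm:period}), we fix the three quasi-momenta and vary the elliptic parameter. This is a genus-one instance of the isoperiodic deformations of soliton theory (cf.~\cite{GS,DS}). The inversion then reduces to one scalar equation, and we prove that all its zeros are crossed in the same direction.

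There are four sections. Section~1 sets up the conformal geometry of spacelike curves. Section~2 derives the variational equations and the spectral decomposition, and treats constant invariants. Section~3 contains the analysis of the period map and the main classification. Section~4 deals with chambers, symmetries and examples. Elliptic functions and the complete integrals $K$, $\Eell$, $\Pi$ are written with the parameter $m$, as in~\cite{AS}.

\section{Geometric preliminaries}

\subsection{The Einstein universes}

Let $p\ge0$, $q\ge1$ and $p+q\ge2$. We write $\R^{p+1,q+1}$ for a real vector space with a scalar product having $p+1$ negative and $q+1$ positive squares. Signatures are always listed in this order. The \emph{Einstein universe} $\Ein^{p,q}\cong S^p\times S^q$ is the manifold of null rays of $\R^{p+1,q+1}$. It has a conformal structure of signature $(p,q)$, preserved by $O(p+1,q+1)$. The space $\Ein^{0,q}$ consists of two copies of the conformal sphere $S^q$. Changing the sign of the scalar product turns timelike curves of $\Ein^{p,q}$ into spacelike curves of $\Ein^{q,p}$.

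Two curves are \emph{equivalent} if they differ by an element of $O(p+1,q+1)$ and a change of parameter. The \emph{span} of a curve is the linear span of its rays. We use two standard facts. By Witt's theorem, an isometry between two subspaces, possibly degenerate, extends to an element of $O(p+1,q+1)$. A quadratic space with $\nu_-$ negative squares, $\nu_+$ positive squares and a radical of dimension $r$ embeds in $\R^{p+1,q+1}$ if and only if
\begin{equation}\label{eq:embed}
\nu_-+r\le p+1,\qquad \nu_++r\le q+1 .
\end{equation}

\subsection{Conformal geometry of spacelike curves}

A parametrized spacelike curve $\gamma$ has a unique null lift $\Gamma$ with $\ip{\Gamma'}{\Gamma'}=1$. Put
\begin{equation}\label{eq:N}
\kappa=\tfrac12\ip{\Gamma''}{\Gamma''},\qquad \Lambda=-\Gamma''-\kappa\Gamma,\qquad
N=-(\Gamma'''+2\kappa\Gamma'+\kappa'\Gamma).
\end{equation}
Then $\Lambda$ is null, $\ip\Gamma\Lambda=1$, and $\Gamma'$ is orthogonal to $\Gamma$ and $\Lambda$. These three vectors span the osculating space $\mathcal O$, of signature $(1,2)$. We have $\Lambda'=\kappa\Gamma'+N$, and differentiation of the scalar products shows that $N\in\mathcal O^\perp$. Sections of $\mathcal O^\perp$ are called \emph{normal}. For a normal field $Z$, let $\nabla Z$ be the normal component of $Z'$. Then
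\begin{equation}\label{eq:normal}
Z'=\nabla Z-\ip ZN\Gamma .
\end{equation}
Consequently $Z'''\equiv\nabla^3Z$ modulo $\mathcal O$, and
\begin{equation}\label{eq:L}
Z'''+2\kappa Z'+\kappa'Z\equiv\mathcal LZ\pmod{\mathcal O},\qquad
\mathcal L=\nabla^3+2\kappa\nabla+\kappa' .
\end{equation}

A change of parameter $\varphi$ replaces $\Gamma$ by $(\Gamma\circ\varphi)/|\varphi'|$ and $N$ by $\pm\varphi'^2\,N\circ\varphi$. Hence $Q_\gamma=\ip NN\,dt^4$ is a conformal invariant. The following terminology extends that of~\cite{Mu26}.

\begin{definition}
The curve $\gamma$ is \emph{nondegenerate} if $Q_\gamma$ has no zeros. Its \emph{helicity} is then $\varepsilon=\sgn Q_\gamma$, and a parameter $s$ is \emph{natural} if $\ip NN=\varepsilon$. For a natural parameter, $\Gamma$ is the \emph{canonical lift}, and the \emph{conformal invariants} are
\[
\kappa\qquad\text{and}\qquad u=-\varepsilon\ip{\nabla N}{\nabla N}.
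\]
\end{definition}

From now on, curves are spacelike, nondegenerate and naturally parametrized. A curve is \emph{closed} if it is periodic in $s$. In that case $\Gamma$, $\kappa$ and $u$ are periodic. In $\Ein^{1,2}$, $u$ is the square of the conformal torsion of~\cite{Mu26}. In general $u$ can have either sign and $\nabla N$ can be null, so we avoid Frenet frames.

\section{The conformal arclength functional}

\subsection{The variational equations}

A \emph{conformal extremal} is a critical point of $\int|Q_\gamma|^{1/4}$ with respect to compactly supported variations. When the normal spaces are definite, the next two propositions are known in frame notation~\cite{MMR,EM}. For spacelike curves in $\Ein^{1,2}$ they are in~\cite{Mu26}.

\begin{proposition}\label{prop:EL}
The curve $\gamma$ is a conformal extremal if and only if $\mathcal LN=0$.
\end{proposition}

\begin{proof}
Consider a variation with the parameter held fixed and with lifts normalized as above. The first variation depends linearly on the variation field $\dot\Gamma$. The two normalizations give $\dot\Gamma=Z+\mu\Gamma'-\mu'\Gamma$, with $Z$ normal and $\mu$ a function. The part $\mu\Gamma'-\mu'\Gamma$ comes from a change of parameter and contributes nothing. Every compactly supported normal field $Z$ occurs: take the rays of $\Gamma+rZ-\frac12r^2\ip ZZ\Lambda$. For $\dot\Gamma=Z$, formulas \eqref{eq:N} and \eqref{eq:L} give $\dot N\equiv-\mathcal LZ$ modulo $\mathcal O$. Since $\mathcal L$ is formally skew-adjoint, the first variation is
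\[
\frac\varepsilon2\int\ip N{\dot N}\,ds=\frac\varepsilon2\int\ip{\mathcal LN}Z\,ds.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $\gamma$ be a conformal extremal, and put $U=\nabla N$ and $W=\nabla U-uN$. There is a unique cubic $f(w)=w^3-2hw^2+bw+c$ such that
\begin{equation}\label{eq:u}
\kappa=h-\tfrac32u,\qquad u''=2f'(u),\qquad u'^2=4f(u).
\end{equation}
Moreover,
\begin{equation}\label{eq:frame}
N'=U-\varepsilon\Gamma,\qquad U'=uN+W,\qquad W'=2(u-h)U+\tfrac12u'N .
\end{equation}
\end{proposition}

\begin{proof}
From $\ip NN=\varepsilon$ and $\ip UU=-\varepsilon u$ we get $\ip UN=\ip WN=0$ and $\ip UW=-\varepsilon u'/2$. The equation $\mathcal LN=0$ reads
\[
\nabla W=-(2\kappa+u)U-(\kappa'+u')N .
\]
Pairing with $N$ and using $\ip{\nabla W}N=-\ip WU$, we find $\kappa'=-\frac32u'$. This defines $h$, and \eqref{eq:frame} follows from \eqref{eq:normal}. The function $v=-\varepsilon\ip WW$ satisfies $v'=2(u-h)u'$, so $v=u^2-2hu+b$ for a constant $b$. Differentiating $\ip UW$ gives $u''/2=v+2u(u-h)=f'(u)$, and one integration produces $c$. The three equations \eqref{eq:u} determine $h$, $b$, $c$ in turn.
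\end{proof}

In particular, $\kappa$ is constant if and only if $u$ is.

\subsection{The spectral decomposition}

\begin{definition}
The \emph{Lam\'e operator} and the \emph{spectral polynomial} of a conformal extremal are
\[
\Hh=\partial_s^2+2h-2u,\qquad P(w)=f(w)-\varepsilon w .
\]
\end{definition}

For $w\in\mathbb C$ set $P_w(z)=(P(z)-P(w))/(z-w)$ and $\Phi_w=P_w(\Hh)\Gamma$. The scalar product is extended complex bilinearly.

\begin{lemma}\label{lem:cubic}
Every conformal extremal satisfies $P(\Hh)\Gamma=0$, and
\begin{equation}\label{eq:Phi}
\ip{\Phi_w}\Gamma=u-w,\qquad
\ip{\Phi_w}{\Phi_z}=uP_w(z)+c-wz(w+z-2h).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\Hh\Gamma=(h-u/2)\Gamma-\Lambda$, so that $\Gamma''=X+2(u-h)\Gamma$. Keep the notation $v=u^2-2hu+b$, and recall that $u''/2=v+2u(u-h)$ and $u'^2/4=uv+c$. From $\Lambda'=\kappa\Gamma'+N$ and \eqref{eq:frame},
\[
X'=-\tfrac12u'\Gamma+u\Gamma'-N,\qquad
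X''=(\varepsilon-v)\Gamma+\tfrac12u'\Gamma'+uX-U .
\]
Hence $Y=(\Hh^2-2h\Hh+b-\varepsilon)\Gamma=X''-2uX+(b-\varepsilon)\Gamma$ satisfies
\begin{align*}
Y&=u(2h-u)\Gamma+\tfrac12u'\Gamma'-uX-U,\\
Y'&=u'(h-u/2)\Gamma+v\Gamma'-\tfrac12u'X-W,\\
Y''&=2(u-h)Y+(uv-u'^2/4)\Gamma=2(u-h)Y-c\,\Gamma .
\end{align*}
The last line says $\Hh Y+c\,\Gamma=0$, that is, $P(\Hh)\Gamma=0$. The expressions for $X$ and $Y$ also give
\begin{gather*}
\ip\Gamma X=-1,\qquad \ip XX=u-2h,\qquad \ip\Gamma Y=u,\\
\ip XY=0,\qquad \ip YY=(b-\varepsilon)u+c .
\end{gather*}
Since $\Phi_w=Y+wX+w(w-2h)\Gamma$, we obtain \eqref{eq:Phi}.
\end{proof}

\begin{theorem}\label{thm:decomposition}
Let $\gamma$ be a closed conformal extremal. Then $P$ has three distinct real roots $w_1<w_2<w_3$, and $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$, where the $\Gamma_j$ are periodic, span mutually orthogonal subspaces $S_j$ of dimension at most two, and satisfy
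\begin{equation}\label{eq:components}
\Hh\Gamma_j=w_j\Gamma_j,\qquad \ip{\Gamma_j}{\Gamma_j}=\frac{u-w_j}{P'(w_j)} .
\end{equation}
The span of $\gamma$ is $S_1+S_2+S_3$.
\end{theorem}

\begin{proof}
Let $L$ be a period of $\gamma$. The complex $L$-periodic functions annihilated by $P(\Hh)$ form a finite-dimensional $\Hh$-invariant space, which contains the coordinates of $\Gamma$. On it $\Hh$ is symmetric for the $L^2$ product. It is therefore diagonalizable, and its eigenvalues are real roots of $P$.

Suppose that $w$ is a nonreal or multiple root of $P$. Then $P_w$ vanishes at every real root of $P$, so $\Phi_w=0$, and \eqref{eq:Phi} gives $u\equiv w$. Thus $w$ is real, and $f'(w)=0$ by \eqref{eq:u}. But then $P'(w)=-\varepsilon\neq0$, a contradiction.

Put $\Gamma_j=\Phi_{w_j}/P'(w_j)$. Lagrange interpolation gives $\Gamma=\sum\Gamma_j$, and $\Hh\Gamma_j=w_j\Gamma_j$ by Lemma~\ref{lem:cubic}. Since $w_1+w_2+w_3=2h$ and $w_1w_2w_3=-c$, formula \eqref{eq:Phi} gives $\ip{\Gamma_i}{\Gamma_j}=0$ for $i\ne j$. Then $\ip{\Gamma_j}{\Gamma_j}=\ip{\Gamma_j}\Gamma$, which proves \eqref{eq:components}.

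Write $\Gamma_j''=q_j\Gamma_j$, with $q_j=2u-2h+w_j$. The space $S_j$ is spanned by $\Gamma_j(s)$ and $\Gamma_j'(s)$, for any $s$. Differentiating $\ip{\Gamma_i}{\Gamma_j}=0$ three times, we find successively
\[
\ip{\Gamma_i'}{\Gamma_j}+\ip{\Gamma_i}{\Gamma_j'}=0,\qquad
\ip{\Gamma_i'}{\Gamma_j'}=0,\qquad
q_j\ip{\Gamma_i'}{\Gamma_j}+q_i\ip{\Gamma_i}{\Gamma_j'}=0 .
\]
As $q_i\ne q_j$, it follows that $S_i\perp S_j$. Finally, each $\Gamma_j$ is a combination of derivatives of $\Gamma$, so $S_j$ lies in the span of $\gamma$.
\end{proof}

The converse is a direct verification.

\begin{proposition}\label{prop:converse}
Let $\varepsilon=\pm1$ and $f(w)=w^3-2hw^2+bw+c$, and let $u$ solve $u''=2f'(u)$, $u'^2=4f(u)$. Suppose that $P(w)=f(w)-\varepsilon w$ has three distinct real roots $w_j$. If maps $\Gamma_j$ into mutually orthogonal subspaces satisfy \eqref{eq:components}, then $\Gamma=\sum\Gamma_j$ is the canonical lift of a conformal extremal with helicity $\varepsilon$, invariant $u$ and cubic $f$.
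\end{proposition}

\begin{proof}
Put $g_j=1/P'(w_j)$. The sums $\sum g_jw_j^i$ equal $0,0,1,2h$ for $i=0,1,2,3$. With $q_j$ as above, set
\[
\chi_j=f'(u)-q_j(u-w_j)=u^2+uw_j+w_j^2-2h(u+w_j)+b .
\]
Then $(u-w_j)\chi_j=f(u)-\varepsilon w_j$ and $\chi_j'=q_ju'$. Differentiating \eqref{eq:components}, we get $\ip{\Gamma_j}{\Gamma_j'}=g_ju'/2$ and $\ip{\Gamma_j'}{\Gamma_j'}=g_j\chi_j$. Summation over $j$ gives
\[
\ip\Gamma\Gamma=0,\qquad\ip{\Gamma'}{\Gamma'}=1,\qquad
\kappa=\tfrac12\textstyle\sum g_jq_j^2(u-w_j)=h-\frac32u .
\]

For any solution $\phi$ of $\phi''=q_j\phi$ we have
\[
-(\phi'''+2\kappa\phi'+\kappa'\phi)=(u-w_j)\phi'-\tfrac12u'\phi=:J_j\phi,\qquad
(J_j\phi)'=\tfrac12u'\phi'-\chi_j\phi .
\]
It follows that $J_j\phi$ is again a solution and that $J_j^2\phi=\varepsilon w_j\phi$. Thus $N=\sum N_j$ with $N_j=J_j\Gamma_j$, and
\[
\ip{N_j}{N_j}=-\varepsilon g_jw_j(u-w_j),\qquad \ip{N_j'}{N_j'}=-\varepsilon g_jw_j\chi_j .
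\]
Summing, $\ip NN=\varepsilon$ and $\ip{\nabla N}{\nabla N}=\ip{N'}{N'}=-\varepsilon u$. Finally,
\[
N'''+2\kappa N'+\kappa'N=-\textstyle\sum J_j^2\Gamma_j=-\varepsilon\Hh\Gamma\in\mathcal O,
\]
so $\mathcal LN=0$ by \eqref{eq:L}.
\end{proof}

\subsection{Closed conformal extremals with constant conformal invariants}

\begin{theorem}\label{thm:constant}
The equivalence classes of closed conformal extremals with constant conformal invariants correspond bijectively to the following data.
\begin{enumerate}
\item[\textup{(a)}] Integers $n_1>n_2>n_3\ge0$ with no common factor, such that $n_1\ne n_2+n_3$ and $n_1^2\ne n_2^2+n_3^2$. The helicity is $\sgn(n_1-n_2-n_3)$. The span is nondegenerate. Its signature is $(1,4)$ if $n_3=0$; otherwise it is $(2,4)$ or $(4,2)$, according as $n_1^2-n_2^2-n_3^2$ is positive or negative.
\item[\textup{(b)}] Coprime integers $n_2>n_3>0$. The helicity is negative and the span is nondegenerate of signature $(2,2)$.
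\item[\textup{(c)}] A primitive Pythagorean triple $n_1>n_2>n_3>0$ and a number $r\in\{1,2\}$. The helicity is negative, and the span has two negative squares, two positive squares and a radical of dimension $r$.
\end{enumerate}
A class occurs in $\Ein^{p,q}$ exactly when its span satisfies \eqref{eq:embed}.
\end{theorem}

\begin{proof}
If $u$ is constant, \eqref{eq:u} gives $f(w)=(w-u)^2(w-e)$ with $e=2h-2u$, and $\Hh=\partial_s^2+e$. If $w_j\ne u$, then $\Gamma_j$ is nonzero and periodic, so $w_j\le e$. If $w_j=u$, then $\varepsilon w_j=f(u)=0$. The other two roots then have sum $e$ and are at most $e$, so they are nonnegative and $w_j=0\le e$. We may therefore write $w_j=e-\omega_j^2$ with $\omega_1>\omega_2>\omega_3\ge0$. The identity $f(w)-\prod(w-w_j)=\varepsilon w$ is equivalent to
\begin{equation}\label{eq:heron}
\begin{gathered}
2(e-u)=|\omega|^2,\qquad e=-\varepsilon\,\omega_1^2\omega_2^2\omega_3^2,\\
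4\varepsilon=(\omega_1+\omega_2+\omega_3)(\omega_1+\omega_2-\omega_3)(\omega_1-\omega_2+\omega_3)(\omega_1-\omega_2-\omega_3).
\end{gathered}
\end{equation}
Hence the ray through $\omega$ determines $\varepsilon$, $\omega$, $u$ and $f$. Every ray with $\omega_1>\omega_2>\omega_3\ge0$ and $\omega_1\ne\omega_2+\omega_3$ yields a solution of \eqref{eq:heron}.

For periodic maps, \eqref{eq:components} now says that $\Gamma_j=\cos(\omega_js)B_j+\sin(\omega_js)C_j$, where $\ip{B_j}{C_j}=0$ and
\[
\ip{B_j}{B_j}=\ip{C_j}{C_j}=c_j:=\frac{\omega_j^2-|\omega|^2/2}{\prod_{i\ne j}(\omega_j^2-\omega_i^2)} .
\]
The vector $C_3$ is omitted when $\omega_3=0$. We have $c_2>0>c_3$, and $c_1$ has the sign of $\omega_1^2-\omega_2^2-\omega_3^2$. By Proposition~\ref{prop:converse}, any such vectors, in mutually orthogonal subspaces, define an extremal.

If $c_1\ne0$, the curve is closed exactly when $\omega$ is proportional to an integer vector. This gives (a). If $c_1=0$, then $\omega_3>0$, $\varepsilon=-1$, and $S_1$ is totally isotropic of dimension $r\le2$. For $r=0$, the curve is closed exactly when $\omega_2/\omega_3\in\Q$, which gives (b). For $r\ge1$ all three frequencies must be commensurable, which gives (c). When $r=1$, a translation of $s$ makes $C_1=0$. In each case the nonzero vectors $B_j,C_j$ then form a basis of the span with prescribed scalar products, so the class is unique by Witt's theorem. Since $\omega$ and $r$ are invariants, different data give different classes.
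\end{proof}

\begin{remark}
Family (b) is that of~\cite[Theorem~2.8]{Mu26}, and the curves in (a) with $n_3=0$ are the torus knots of~\cite{MN}. The curves in (c) with $r=1$ are not homogeneous, although $\kappa$ and $u$ are constant: the invariantly defined field $\Gamma_1$ vanishes at some points and not at others.
\end{remark}

\section{Closed conformal extremals with nonconstant conformal invariants}

Let $u$ be nonconstant and periodic. By \eqref{eq:u}, its minimum $e_1$ and its maximum $e_2$ are simple roots of $f$, and $f>0$ between them. The third root $e_3$ is therefore larger than $e_2$. Set
\[
\lambda=e_3-e_1,\qquad m=(e_2-e_1)/\lambda,\qquad t=\sqrt\lambda\,s,\qquad w=e_1+\lambda x .
\]
After a translation of $s$,
\begin{equation}\label{eq:normalized}
u=e_1+\lambda m\sn^2(t\,|\,m),\qquad f(w)=-\lambda^3R(x),\qquad R(x)=x(x-m)(1-x).
\end{equation}
The least period of $u$ in $t$ is $2K=2K(m)$. The equation $\Hh\phi=w\phi$ becomes Lam\'e's equation
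\begin{equation}\label{eq:lame}
\phi_{tt}=(2m\sn^2t+x-1-m)\phi .
\end{equation}

\subsection{Spectral restrictions and explicit parametrizations}

The following lemma is classical (cf.~\cite[Chapter~XXIII]{WW}).

\begin{lemma}\label{lem:lame}
Equation \eqref{eq:lame}, with $x$ real, has a nonzero bounded solution if and only if $x$ lies in one of the two \emph{bands} $(-\infty,0]$ and $[m,1]$. For $x=0,m,1$ the bounded solutions are the multiples of $\sn$, $\cn$, $\dn$, respectively. If $R(x)>0$, a basis of solutions is given by the real and imaginary parts of
\begin{equation}\label{eq:hermite}
|m\sn^2t-x|^{1/2}e^{i\theta_x(t)},\qquad
\theta_x(t)=\int_0^t\frac{\sqrt{R(x)}\,d\tau}{|m\sn^2\tau-x|} .
\end{equation}
\end{lemma}

\begin{proof}
The displayed solutions are checked by substitution. For the rest we use the oscillation theorem for Hill's equation~\cite[Chapters~1--3]{Eastham}. Let $\mu_0$ be the lowest periodic eigenvalue and $\mu_1\le\mu_2$ the two lowest antiperiodic ones. A periodic eigenfunction without zeros belongs to $\mu_0$, and an antiperiodic one with a single zero per period belongs to $\mu_1$ or $\mu_2$. There is no nonzero bounded solution for $\mu<\mu_0$ or $\mu_1<\mu<\mu_2$. If $\mu_1<\mu_2$, the bounded solutions at each of $\mu_0,\mu_1,\mu_2$ form a line. Here the period is $2K$ and $\mu=1+m-x$. The solutions $\dn$, $\cn$, $\sn$ show that $(\mu_0,\mu_1,\mu_2)=(m,1,1+m)$.
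\end{proof}

\begin{definition}\label{def:M}
Let $\M=\M_{\rm I}\cup\M_{\rm II}$ be the set of points $(m,x_1,x_2,x_3)$ with $0<m<1$ and $x_1+x_2+x_3=1+m$ that satisfy one of the conditions
\[
\text{(I)}\quad x_1\le0,\ \ m<x_2<x_3\le1;\qquad\qquad
\text{(II)}\quad m\le x_1<x_2<x_3<1 .
\]
It is the disjoint union of five strata:
\begin{gather*}
\M_1=\{x_1<0,\ x_3<1\},\qquad \M_2=\{x_1<0,\ x_3=1\},\\
\M_3=\{x_1=0\},\qquad \M_4=\{x_1=m\},\qquad \M_5=\{x_1>m\}.
\end{gather*}
To a point of $\M$ we attach the affine function
\[
\ell(x)=-R(x)-\prod_j(x-x_j)=\beta x+x_1x_2x_3,\qquad \beta=m-x_1x_2-x_1x_3-x_2x_3 .
\]
\end{definition}

Note that $\ell(x_2)=-R(x_2)<0$, and that $x_3<1$ on $\M_3$.

\begin{proposition}\label{prop:restrictions}
Let $\gamma$ be a closed conformal extremal with nonconstant invariants, and write $w_j=e_1+\lambda x_j$. Then $(m,x_1,x_2,x_3)$ belongs to $\M$, $\beta\ne0$, and
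\begin{equation}\label{eq:scale}
\varepsilon=\sgn\beta,\qquad\lambda=|\beta|^{-1/2},\qquad e_1=\varepsilon\lambda^3\ell(0).
\end{equation}
\end{proposition}

\begin{proof}
The roots of $f$ and of $P$ have the same sum, so $\sum x_j=1+m$. The identity $f-P=\varepsilon w$ becomes $\lambda^3\ell(x)=\varepsilon(e_1+\lambda x)$, which is equivalent to $\beta\ne0$ and \eqref{eq:scale}. By \eqref{eq:components}, each $\Gamma_j$ is a nonzero periodic solution of \eqref{eq:lame}, so each $x_j$ lies in a band. If $x_2\le0$, then $\sum x_j<1$, which is impossible. If $x_2=m$, then $x_1\le0$ and $x_1+x_3=1$. This forces $(x_1,x_3)=(0,1)$ and $\ell=0$, also impossible. Hence $x_2>m$. Finally, $x_1\ge m$ implies $x_3<1$.
\end{proof}

We call this point of $\M$ the \emph{spectral data} of $\gamma$. It is invariant under equivalence.

For any point of $\M$, choose mutually orthogonal vectors $B_j,C_j$ with $\ip{B_j}{B_j}=\ip{C_j}{C_j}=\delta_j$, where
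\[
(\delta_1,\delta_2,\delta_3)=(1,1,-1)\ \text{ on }\M_{\rm I},\qquad
(\delta_1,\delta_2,\delta_3)=(-1,1,-1)\ \text{ on }\M_{\rm II}.
\]
The vector $C_j$ is omitted when $R(x_j)=0$. If $R(x_j)>0$, put
\[
Z_j(t)=|m\sn^2t-x_j|^{1/2}\bigl(\cos\theta_{x_j}(t)\,B_j+\sin\theta_{x_j}(t)\,C_j\bigr).
\]
If $x_j=0$, $m$ or $1$, put $Z_j=\sqrt m\,\sn t\,B_j$, $\sqrt m\,\cn t\,B_j$ or $\dn t\,B_j$, respectively. The vectors $B_j,C_j$ span a nondegenerate space whose signature on $\M_1,\dots,\M_5$ is, respectively,
\begin{equation}\label{eq:signatures}
(2,4),\qquad(1,4),\qquad(2,3),\qquad(3,2),\qquad(4,2).
\end{equation}

\begin{proposition}\label{prop:explicit}
For each point of $\M$ with $\beta\ne0$, the formula
\begin{equation}\label{eq:explicit}
\Gamma(s)=|\beta|^{1/4}\sum_{j=1}^3\frac{Z_j(|\beta|^{-1/4}s)}{\prod_{i\ne j}|x_j-x_i|^{1/2}}
\end{equation}
defines the canonical lift of a conformal extremal of helicity $\sgn\beta$, whose invariant $u$ and cubic $f$ are given by \eqref{eq:normalized} and \eqref{eq:scale}. Up to a translation of $s$, every closed conformal extremal with nonconstant invariants has this form, for its own spectral data.
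\end{proposition}

\begin{proof}
Define $\varepsilon$, $\lambda$, $e_1$, $u$ and $f$ by \eqref{eq:scale} and \eqref{eq:normalized}. Then $f(w)-\varepsilon w$ has the roots $e_1+\lambda x_j$. The sign $\delta_j$ is that of $(m\sn^2t-x_j)/\prod_{i\neq j}(x_j-x_i)$, so the summands of \eqref{eq:explicit} satisfy \eqref{eq:components}. The first assertion now follows from Proposition~\ref{prop:converse}.

Conversely, let $\gamma$ be closed. By Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:lame}, each $\Gamma_j$ has the form of the $j$-th summand for some constant vectors $B_j,C_j\in S_j$. If $R(x_j)=0$, then \eqref{eq:components} gives $\ip{B_j}{B_j}=\delta_j$. Otherwise it says that $\cos\theta\,B_j+\sin\theta\,C_j$ has square $\delta_j$ for every value $\theta$ of $\theta_{x_j}$, hence for all real $\theta$. So $B_j$ and $C_j$ are orthogonal and have square $\delta_j$.
\end{proof}

\begin{definition}
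For $x$ in a band, the \emph{quasi-momentum} is
\begin{equation}\label{eq:k}
k(x,m)=\frac{\theta_x(2K)}\pi=\frac{2\sqrt{R(x)}}{\pi|x|}\,\Pi\Bigl(\frac mx\Bigm|m\Bigr)\qquad\text{if }R(x)>0,
\end{equation}
with $k(0,m)=k(m,m)=1$ and $k(1,m)=0$. The \emph{period map} is
\[
\Psi:\M\to\R^3,\qquad\Psi=\bigl(k(x_1,m),k(x_2,m),k(x_3,m)\bigr).
\]
\end{definition}

\begin{proposition}\label{prop:closing}
The extremal \eqref{eq:explicit} is closed if and only if $\xi=\Psi(m,x_1,x_2,x_3)$ belongs to $\Q^3$.
\end{proposition}

\begin{proof}
A period of $\Gamma$ is a period of $u$, so in the variable $t$ it is a multiple of $2K$. The translation $t\mapsto t+2K$ rotates $Z_j$ through the angle $\pi\xi_j$ if $R(x_j)>0$, and multiplies it by $(-1)^{\xi_j}$ otherwise. This linear map has finite order exactly when all $\xi_j$ are rational.
\end{proof}

\subsection{The quasi-momentum}

Let $a=a(m)=1-\Eell(m)/K(m)$, the mean value of $m\sn^2t$. The distances from $a$ to the ends of the bands are
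\[
d_1=a,\qquad d_2=m-a,\qquad d_3=1-a .
\]

\begin{lemma}\label{lem:mean}
We have $0<d_2<d_1$ and $1/d_2<1/d_1+1/d_3$.
\end{lemma}

\begin{proof}
Clearly $0<a<m$. Since $\dn t\,\dn(K-t)=\sqrt{1-m}$, the number $1-a$ is the mean over $[0,K]$ of $\frac12(y+(1-m)/y)$, where $y=\dn^2t\in[1-m,1]$. Hence $\sqrt{1-m}<1-a<1-m/2$. The upper bound is $d_2<d_1$. The lower bound is $d_1d_3<d_2$, which is the last assertion because $d_1+d_3=1$.
\end{proof}

\begin{lemma}\label{lem:k}
For fixed $m$, the function $k(\cdot,m)$ is a decreasing homeomorphism of $(-\infty,0]$ onto $[1,\infty)$ and of $[m,1]$ onto $[0,1]$. Where $R>0$, $k$ is real analytic and
\begin{equation}\label{eq:dk}
\partial_xk=-\frac K\pi\,\frac{|x-a|}{\sqrt{R}},\qquad
\partial_mk=\frac K\pi\,\frac{m-a}{m(1-m)}\,\frac{|x|(1-x)}{\sqrt{R}} .
\end{equation}
If $x(m)$ lies in a fixed band and $k(x(m),m)$ is constant, then
\begin{equation}\label{eq:flow}
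\frac{dx}{dm}=\frac{m-a}{m(1-m)}\Bigl(1-a-x+\frac{a(1-a)}{x-a}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use the standard formulas (cf.~\cite[proof of Theorem~3.6]{Mu26})
\[
\partial_\alpha\Pi(\alpha|m)=\frac{\alpha\Eell+(m-\alpha)K+(\alpha^2-m)\Pi}{2\alpha(m-\alpha)(\alpha-1)},\qquad
\partial_m\Pi(\alpha|m)=\frac{\Eell-(1-m)\Pi}{2(1-m)(m-\alpha)} .
\]
For $\widehat\Pi(x,m)=\Pi(m/x\,|\,m)$ they give
\[
\partial_x\widehat\Pi=-\frac{xK(x-a)}{2R}-\frac{m-x^2}{2R}\widehat\Pi,\qquad
\partial_m\widehat\Pi=\frac{x^2(1-x)K(m-a)}{2m(1-m)R}+\frac{\widehat\Pi}{2(x-m)} .
\]
The logarithmic derivatives of $\sqrt R/|x|$ with respect to $x$ and $m$ are $(m-x^2)/(2R)$ and $-1/(2(x-m))$. So the terms in $\widehat\Pi$ cancel when \eqref{eq:k} is differentiated. Since $x$ and $x-a$ have the same sign on the bands, we obtain \eqref{eq:dk}.

The limits at the ends of the bands follow from
\[
k=\frac2\pi\sqrt R\int_0^K\frac{dt}{|m\sn^2t-x|} .
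\]
It gives $k\to0$ as $x\to1$ and $k\to\infty$ as $x\to-\infty$. As $x\to0^-$, we have $R\sim m|x|$, and the integral is asymptotic to $\int_0^\infty(mt^2+|x|)^{-1}dt=\pi/(2\sqrt{m|x|})$. Hence $k\to1$. The case $x\to m^+$ is the same, using $R\sim m(1-m)(x-m)$ and $m-m\sn^2t\sim m(1-m)(t-K)^2$.

The bracket in \eqref{eq:flow} equals $x(1-x)/(x-a)$. So \eqref{eq:flow} follows from \eqref{eq:dk} when $R>0$, and by inspection it holds for $x=0$, $x=m$ and $x=1$.
\end{proof}

The next result expresses the helicity in terms of the period map.

\begin{proposition}\label{prop:helicity}
At every point of $\M_{\rm I}$, the numbers $\beta$ and $\xi_1-\xi_2-\xi_3$, where $\xi$ is the value of $\Psi$, have the same sign or both vanish.
\end{proposition}

\begin{proof}
We have $\ell(x_1)=-R(x_1)\le0$ and $\ell(1)=-\prod(1-x_j)\le0$. Since $\ell$ is affine and not identically zero, it is negative on $(x_1,1)$. For $0\le\tau\le1$ consider the monic cubic
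\[
p_\tau(x)=-R(x)-\tau\ell(x)=-(1-\tau)R(x)+\tau\prod(x-x_j).
\]
It is nonnegative at $0,m,1$ and nonpositive at $x_1,x_2,x_3$. It therefore has one root in each of the disjoint intervals $[x_1,0]$, $[m,x_2]$, $[x_3,1]$. These roots $y_1,y_2,y_3$ are simple and depend smoothly on $\tau$. The continuous function
\[
\Delta(\tau)=k(y_1,m)-k(y_2,m)-k(y_3,m)
\]
satisfies $\Delta(0)=1-1-0=0$ and $\Delta(1)=\xi_1-\xi_2-\xi_3$.

Let $\tau>0$. We have $dy_j/d\tau=\ell(y_j)/p_\tau'(y_j)$ and $R(y_j)=-\tau\ell(y_j)$. By \eqref{eq:dk},
\[
\frac{d\Delta}{d\tau}=\frac K{\pi\sqrt\tau}\sum_{j=1}^3\frac{g(y_j)}{p_\tau'(y_j)},\qquad g(x)=(a-x)\sqrt{-\ell(x)} .
\]
This remains true if some $y_j$ is an end of a band, for then $\ell(y_j)=0$ and $y_j$ does not depend on $\tau$. The sum is the second divided difference of $g$ at $y_1,y_2,y_3$. It thus equals $g''(x)/2$ for some $x\in(y_1,y_3)$. Now
\[
g''(x)=\beta\,\frac{-3\ell(x)-\ell(a)}{4(-\ell(x))^{3/2}},
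\]
and the fraction is positive. So $d\Delta/d\tau$ has the sign of $\beta$ for all $\tau\in(0,1]$.
\end{proof}

\subsection{The image of the period map and the classification of closed extremals}

Let $\mathcal K=\{\xi\in\R^3:0\le\xi_3<\xi_2<\min(1,\xi_1)\}$, and let $\D_1,\dots,\D_5$ be the subsets of $\mathcal K$ defined by the table in the Introduction.

\begin{theorem}\label{thm:period}
For $i=1,\dots,5$, the period map is a real-analytic diffeomorphism of $\M_i$ onto $\D_i$. Moreover, $\sgn\beta=\sgn(\xi_1-\xi_2-\xi_3)$ on all of $\M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:k}, $\Psi(\M)\subset\mathcal K$, with $\xi_1\ge1$ on $\M_{\rm I}$ and $\xi_1\le1$ on $\M_{\rm II}$. Fix a type, I or II, and a point $\xi\in\mathcal K$ satisfying the corresponding inequality. For $0<m<1$, let $x_j(m)$ be the solution of $k(x,m)=\xi_j$. We take it in $[m,1]$, except that $x_1(m)\le0$ for type I. Set
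\[
F(m)=x_1(m)+x_2(m)+x_3(m)-1-m .
\]
The points of $\Psi^{-1}(\xi)$ of the chosen type correspond exactly to the zeros of $F$.

We first show that $F$ has at most one zero. Add the equations \eqref{eq:flow} for $x_1,x_2,x_3$ and subtract those for $0,m,1$. The result is
\begin{equation}\label{eq:dF}
\frac{dF}{dm}=\frac{m-a}{m(1-m)}\bigl(a(1-a)G-F\bigr),\qquad
G=\sum_{j=1}^3\frac1{x_j-a}+\frac1{d_1}-\frac1{d_2}-\frac1{d_3} .
\end{equation}
For type II we have $0<x_j-a\le d_3$. Lemma~\ref{lem:mean} then gives $G>3/d_3-2/d_3>0$.

For type I, suppose that $F(m)=0$. Write $x_1=-\sigma$ and $x_3=1-\eta$, so that $x_2=m+\sigma+\eta$. Here $\sigma,\eta\ge0$, and $\sigma+\eta>0$ because $x_2>m$. Then
\[
G=\sigma\Bigl(\frac1{d_1(d_1+\sigma)}-\frac1{d_2(d_2+\sigma)}\Bigr)
+\eta\Bigl(\frac1{d_3(x_3-a)}-\frac1{(d_2+\sigma)(x_2-a)}\Bigr).
\]
The first bracket is negative because $d_2<d_1$. The second is negative because $d_2+\sigma\le x_2-a<x_3-a\le d_3$. Hence $G<0$.

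Thus, at every zero of $F$, its derivative is negative for type I and positive for type II. So there is at most one zero, and it is simple.

We next examine $m\to0$. For fixed $x\in(-\infty,0)\cup(0,1)$, formula \eqref{eq:k} gives $k(x,m)\to\sqrt{1-x}$. By monotonicity in $x$, it follows that $x_j(m)\to1-\xi_j^2$ when $\xi_j\ne0,1$. For $\xi_j=0$ or $1$ the same limit is immediate. Therefore
\begin{equation}\label{eq:F0}
\lim_{m\to0}F(m)=2-|\xi|^2 .
\end{equation}
If $F$ has a zero, the direction of crossing implies $|\xi|^2\le2$ for type I and $|\xi|^2\ge2$ for type II. A simple zero persists under small changes of $\xi_2$ in either direction, so these inequalities are strict. On $\M_3$ we have $\ell(0)=0>\ell(x_2)$, hence $\beta<0$, and Proposition~\ref{prop:helicity} gives $\xi_2+\xi_3>1$. We have shown that $\Psi$ maps $\M_i$ injectively into $\D_i$.

For surjectivity, let $\xi\in\D_i$, and choose type I for $i\le3$ and type II for $i\ge4$. In view of \eqref{eq:F0}, it suffices to show that, for $m$ near $1$, $F$ is negative for type I and positive for type II. For type II this is clear, since $F\ge2m-1$.

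Suppose that $\xi_1>1$. On $[m-1,0]$ we have $R\ge m|x|$ and $a-x<1$. So \eqref{eq:dk} gives
\[
0<k(m-1,m)-1\le\frac{2K}\pi\sqrt{\frac{1-m}m},
\]
which tends to $0$ as $m\to1$. For $m$ near $1$ it follows that $x_1(m)<m-1$, and then $F\le x_1+1-m<0$.

Suppose finally that $\xi\in\D_3$, so that $x_1=0$. Integrating \eqref{eq:dk} from $x=1$, we get, for $0\le y\le1$,
\[
k\bigl(m+(1-m)y,m\bigr)=\frac1\pi\int_y^1\frac{\Eell-(1-m)K\,(1-\zeta)}{\sqrt{m+(1-m)\zeta}}\,\frac{d\zeta}{\sqrt{\zeta(1-\zeta)}} .
\]
As $m\to1$, we have $\Eell\to1$ and $(1-m)K\to0$, so the right-hand side tends uniformly to $\frac2\pi\arccos\sqrt y$. Consequently
\[
\lim_{m\to1}\frac{F(m)}{1-m}=\cos^2\frac{\pi\xi_2}2+\cos^2\frac{\pi\xi_3}2-1
=\cos\frac{\pi(\xi_2+\xi_3)}2\,\cos\frac{\pi(\xi_2-\xi_3)}2<0 .
\]

Hence $\Psi:\M_i\to\D_i$ is a real-analytic bijection. On each $\D_i$, the $x_j$ are analytic functions of $(\xi,m)$ and the zero of $F$ is simple. The inverse is therefore analytic, by the implicit function theorem.

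The last assertion is Proposition~\ref{prop:helicity} on $\M_{\rm I}$. On $\M_{\rm II}$ we have $\ell(0)>0>\ell(x_2)$, so $\beta<0$. There we also have $\xi_2^2+\xi_3^2>1$, so $\xi_2+\xi_3>1\ge\xi_1$.
\end{proof}

We can now prove the main result. Put
\[
\D_i^*=\{\xi\in\D_i\cap\Q^3:\xi_1\ne\xi_2+\xi_3\}.
\]
The excluded plane meets only $\D_1$.

\begin{theorem}\label{thm:classification}
The period map gives a bijection from the equivalence classes of closed spacelike conformal extremals of $\Ein^{p,q}$ with nonconstant conformal invariants onto the union of those sets $\D_i^*$ for which the $i$-th signature $(\nu_-,\nu_+)$ in \eqref{eq:signatures} satisfies $\nu_-\le p+1$ and $\nu_+\le q+1$. The extremal corresponding to $\xi\in\D_i^*$ is given by \eqref{eq:explicit}. Its span is nondegenerate of that signature, and its helicity is $\sgn(\xi_1-\xi_2-\xi_3)$.
\end{theorem}

\begin{proof}
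By Propositions~\ref{prop:restrictions}, \ref{prop:explicit} and~\ref{prop:closing}, a closed extremal has spectral data in some $\M_i$, with $\beta\ne0$ and $\Psi$ rational, and its span has the $i$-th signature. By Theorem~\ref{thm:period}, the value $\xi$ of $\Psi$ lies in $\D_i^*$ and gives the helicity. The sets $\D_i$ are disjoint, so two closed extremals with the same $\xi$ have the same spectral data. Both are then of the form \eqref{eq:explicit}, and they are equivalent by Witt's theorem.

Conversely, a point $\xi\in\D_i^*$ comes from a point of $\M_i$ with $\beta\ne0$. If the signature condition holds, the vectors $B_j,C_j$ can be chosen in $\R^{p+1,q+1}$. Then \eqref{eq:explicit} is an extremal, and it is closed by Proposition~\ref{prop:closing}.
\end{proof}

\begin{corollary}\label{cor:lorentz}
In the Lorentzian Einstein universes, the classes of closed conformal extremals with nonconstant invariants are parametrized as follows.
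\begin{center}
\begin{tabular}{lll}
 & spacelike & timelike\\[2pt]\hline\\[-9pt]
$\Ein^{1,2}$ & $\D_3^*$ & $\D_4^*$\\
$\Ein^{1,q}$, $q\ge3$ & $\D_1^*\cup\D_2^*\cup\D_3^*$ & $\D_4^*\cup\D_5^*$
\end{tabular}
\end{center}
\end{corollary}

\begin{remark}
For spacelike curves in $\Ein^{1,2}$, the period coordinates of~\cite{Mu26} are $(\xi_3,\xi_2)$, and $\D_3^*$ is the set found in~\cite[Theorem~3.7]{Mu26}. For $p=0$ and $q\ge3$ only $\D_2^*$ occurs, and $(\xi_1+i\xi_2)/2$ is the modulus of~\cite[Theorem~A]{MN}. Neither theorem was used above.
\end{remark}

\begin{remark}\label{rem:EM}
The introduction of the preprint~\cite{EM} states that a linearly full timelike extremal of $\Ein^{1,3}$ with nonconstant curvatures cannot be closed. The curves corresponding to $\D_5^*$ are counterexamples. The variational problem is the same. With $h_1=\kappa$, $h_2^2=-u$ and $S_\gamma=U$, the equations of~\cite{EM},
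\[
\dot h_1=3h_2\dot h_2,\qquad D^2S_\gamma=(h_2^2-2h_1)S_\gamma,
\]
are the relation $\kappa'=-\frac32u'$ and the part of the last equation of \eqref{eq:frame} orthogonal to $N$. The existence of these curves does not depend on the uniqueness argument above. It uses only the direct verification in Proposition~\ref{prop:converse} and the sign change of $F$ between $m=0$ and $m=1$.
\end{remark}

\section{Geometry of closed conformal extremals}

\subsection{Chambers}

A \emph{chamber} of $\Ein^{p,q}$ is a set $\{[Y]:\ip YV>0\}$ with $V\ne0$. For null $V$ it is conformally equivalent to the flat space $\R^{p,q}$. The averaging argument of~\cite[Proposition~4.1]{Mu26} extends as follows.

\begin{proposition}
A closed conformal extremal lies in a chamber if and only if its span is nondegenerate of signature $(1,4)$, that is, if and only if it lies in a totally umbilical spacelike three-sphere. In particular, every closed spacelike extremal of $\R^{p,q}$ is equivalent to one of the Euclidean space $\R^3$.
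\end{proposition}

\begin{proof}
The signature is $(1,4)$ exactly when $\omega_3=0$ in the constant case, or $\xi_3=0$ in the nonconstant case. In both situations $\ip\Gamma{-B_3}>0$. If $\omega_3>0$, the integral of $\Gamma$ over a period vanishes. If $\xi_3>0$, then $0<\xi_j<2$ for all $j$. The finite-order linear map in the proof of Proposition~\ref{prop:closing} then has no nonzero fixed vector, so the sum of $\Gamma(0)$ over its orbit vanishes. In either case no linear form is positive along $\Gamma$.
\end{proof}

\subsection{Symmetries and winding numbers}

Let $\gamma$ correspond to $\xi\in\D_i^*$, and let $n$ be the least positive integer with $n\xi\in2\Z^3$. A \emph{symmetry} of $\gamma$ is an isometry of its span that carries $\gamma$ to a reparametrization of itself. The following statement extends results of~\cite{MN,Mu26} to all five families.

\begin{proposition}
The conformal length of $\gamma$ is $2nK(m)|\beta|^{1/4}$, and its symmetry group is dihedral of order $2n$. If $S_j$ is a plane, then over one least period $\Gamma_j$ winds $n\xi_j/2$ times around its origin.
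\end{proposition}

\begin{proof}
The least period of $u$ is $T=2K(m)|\beta|^{1/4}$. The proof of Proposition~\ref{prop:closing} shows that $nT$ is the least period of $\gamma$, and that $\theta_{x_j}$ increases by $\pi n\xi_j$ over it.

A symmetry $g$ preserves natural parameters, so $g\Gamma(s)=\Gamma(\pm s+s_0)$. It preserves $u$, whose minima are the points of $T\Z$. Hence $s_0\in T\Z$. Also, $g$ is determined by the induced map of $\R/nT\Z$. The translation by $T$ is induced by the map in Proposition~\ref{prop:closing}. The reflection $s\mapsto-s$ is induced by changing the signs of all the $C_j$, and of $B_1$ when $x_1=0$. These two maps generate the dihedral group of order $2n$.
\end{proof}

\subsection{Examples}

Theorem~\ref{thm:classification} reduces existence to arithmetic inequalities. The table gives one point of $\D_1^*$ for each helicity, one of $\D_4^*$ and one of $\D_5^*$.
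\begin{center}
\begin{tabular}{llcl}
$\xi$ & extremal & $n$ & winding numbers\\[2pt]\hline\\[-9pt]
$(6/5,\,3/5,\,2/5)$ & spacelike in $\Ein^{1,3}$, $\varepsilon=1$ & $10$ & $6,\,3,\,2$\\
$(10/9,\,6/9,\,5/9)$ & spacelike in $\Ein^{1,3}$, $\varepsilon=-1$ & $18$ & $10,\,6,\,5$\\
$(1,\,5/6,\,4/6)$ & timelike in $\Ein^{1,2}$ & $12$ & $5,\,4$\\
$(10/11,\,9/11,\,8/11)$ & timelike in $\Ein^{1,3}$ & $22$ & $10,\,9,\,8$
\end{tabular}
\end{center}
In each case $m$ is the unique zero of $F$, and \eqref{eq:explicit} then gives the curve.

\end{document}
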